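\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Leakage-free tunable two-photon interference with a three-element quantum frequency processor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{One optical fiber can carry many frequency-encoded qubits, but processing them requires a beamsplitter that mixes two frequency bins and no others. The standard electro-optic version places a pulse shaper between two phase modulators and is tuned through the shaper alone~\cite{source}. Its range ends near half reflection, where 2.4\% of the light leaks into unwanted bins, and the same design is used in the latest integrated processors~\cite{Su,Congia}. Here we show analytically that these three elements can form a tunable beamsplitter with no leakage at all. With the fixed drive $2\arctan(2\sqrt2\sin\Delta\omega t)$, one shaper phase $\alpha$ sets the reflectivity to $\frac89\sin^2\frac\alpha2$, while fidelity and success probability stay exactly equal to one. The ideal device gives complete Hong-Ou-Mandel interference, and it applies independent gates to any number of interleaved qubits without crosstalk. We prove that no other drive can be tuned exactly by a phase pattern with finitely many steps, and that at the top of its range the error falls with optical bandwidth at the best possible exponential rate. A second closed-form drive shows that three elements can realize a qubit gate exactly if and only if its reflectivity is below one. All of these results are theoretical.}

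\medskip

Frequency bins share one spatial mode, so they are phase stable and compatible with fiber networks, but passive optics cannot mix them. Mixing has been achieved with optically pumped nonlinear media~\cite{Kobayashi,Clemmen} and modulated coupled resonators~\cite{Hu}, and has been proposed with acousto-optic waveguides~\cite{Frodo}. The quantum frequency processor of Lukens and Lougovski~\cite{Lukens2017} instead alternates electro-optic phase modulators (EOMs) with pulse shapers. A single EOM cannot mix two bins without populating their neighbors~\cite{Lu2018}, which makes EOM--shaper--EOM the shortest candidate for a closed qubit gate.

Lu \emph{et al.}~\cite{source} made this three-element processor tunable. They drove the EOMs with opposite sinewaves and programmed a phase step $\alpha$ on the shaper. Changing $\alpha$ alone moves the reflectivity from 0 to 0.478, and different steps in different bands give independent gates. They observed Hong-Ou-Mandel (HOM) interference~\cite{HOM} with a visibility of 0.94 (0.971 in the journal version) and flipped the frequency correlations of two entangled qubits. The theoretical success probability of their balanced gate is 0.976. Numerical optimization later gave arbitrary qubit gates with success probability above 0.95 for two radio-frequency (RF) tones, or above 0.999 for five elements, with the drives chosen anew for each gate~\cite{Lu2020}. Recent integrated versions keep the sinewave design and report success probabilities of about 0.97~\cite{Su} and above 0.94~\cite{Congia}. Raising the modulation depth gives more than half reflection, but increases the leakage~\cite{Su}.

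It has long been expected that richer waveforms can remove the leakage. References~\cite{source,Lu2018} say so for the Hadamard gate, relying on a solution found by numerical optimization over a finite grid of modes~\cite{Lukens2017}. Henry \emph{et al.}~\cite{Henry} gave exact three-element solutions for time-bin qubits. For frequency bins we know of no earlier exact three-element solution, and of no leakage-free three-element design, even a numerical one, that can be tuned with its drives fixed. In this work we construct such a design and determine which gates three elements can realize exactly.

We use the ideal model of ref.~\cite{source}. Bins lie at $\omega_n=\omega_0+n\Delta\omega$, the EOMs apply phases $\varphi_1$ and $\varphi_2$ that are $2\pi$-periodic in $\theta=\Delta\omega t$, and the shaper multiplies bin $k$ by $D_k$. Let $V$ be the full mode transformation and $W$ its $2\times2$ block on bins 0 and 1. A target unitary $U$ has reflectivity $\R=|U_{01}|^2$ and transmissivity $\T=1-\R$. The success probability is $\Ps=\frac12\Tr W^\dagger W$, and the fidelity is $\F=|\Tr U^\dagger W|^2/(4\Ps)$. We call a gate \emph{exact} if $\F=\Ps=1$. Every statement below is proved in Methods.

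Our processor has the settings
\begin{equation}\label{design}
\varphi_1=-\varphi_2=\varphi(\theta)\equiv2\arctan\!\big(2\sqrt2\,\sin\theta\big),\qquad
D_k=\begin{cases}e^{i\alpha}&k\in S\equiv\{0,2,3,4,\dots\},\\ 1&k\notin S.\end{cases}
\end{equation}
The drive is smooth, with a peak phase of 2.46~rad. The shaper pattern is the step of ref.~\cite{source} with the settings of bins 0 and 1 exchanged. Our main result is that, \emph{for every $\alpha$, the processor of Eq.~(\ref{design}) realizes exactly the unitary}
\begin{equation}\label{gate}
W=U(\alpha)\equiv\frac13\begin{pmatrix}2+e^{i\alpha}&\sqrt2\,(e^{i\alpha}-1)\\ \sqrt2\,(e^{i\alpha}-1)&1+2e^{i\alpha}\end{pmatrix},
\qquad \R=\frac89\sin^2\frac\alpha2 .
\end{equation}
It is the identity at $\alpha=0$, a balanced beamsplitter at $\alpha_*=\arccos(-\frac18)\approx1.70$~rad, and a splitter with $\R=8/9$ at $\alpha=\pi$. No light leaves the qubit, and no light enters it from other bins.

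The reason is that the first EOM sorts two orthogonal qubit states into disjoint sets of sidebands. The state $(1,\sqrt2)/\sqrt3$ populates only bins in $S$, and the state $(\sqrt2,-1)/\sqrt3$ populates only bins outside $S$. The shaper therefore multiplies each state by a single phase without distorting it, and the second EOM undoes the first. A profile $\arctan(\mu\sin\theta)$, without the factor of two, is known from the optimal three-beam phase grating~\cite{Gori}, which solves a different problem.

To obtain HOM interference, send one photon into each of bins 0 and 1. The coincidence probability and the mean photon numbers at the output are
\begin{equation}\label{hom}
C_{01}=\Big(\frac{1+8\cos\alpha}{9}\Big)^2,\qquad \bar n_0=\bar n_1=1 .
\end{equation}
The coincidences vanish at $\alpha_*$, so the visibility is one, and the singles are constant throughout the scan. Both photons remain in the two bins with certainty, compared with $0.976^2\approx0.95$ for the sinewave design.

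The same design runs independent gates in parallel. Following a suggestion in ref.~\cite{Lu2018}, we place qubit $q=0,\dots,Q-1$ on bins $q$ and $q+Q$ and drive the EOMs with $\pm\varphi(Q\theta)$. \emph{The shaper can then apply $U(\alpha_q)$ exactly to each qubit, for any choice of $\alpha_0,\dots,\alpha_{Q-1}$.} The qubits fill $2Q$ consecutive bins with no guard bins. Setting two of them to $\alpha_*$ reverses the frequency correlations of an entangled pair with probability one. If one prefers the layout of ref.~\cite{source}, with each qubit on adjacent bins and the qubits $L$ bins apart, the error probability per qubit is at most $\frac{32}{3}2^{-L}$.

Real devices have limited RF and optical bandwidth, and the design converges exponentially in both. The drive contains only odd harmonics,
\begin{equation}\label{series}
\varphi(\theta)=4\sum_{m\ \mathrm{odd}}\frac{2^{-m/2}}{m}\sin m\theta
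=2.828\sin\theta+0.471\sin3\theta+0.141\sin5\theta+\cdots .
\end{equation}
If only harmonics up to $M$ are kept, the resulting transformation $V_M$ satisfies
\begin{equation}\label{rf}
\|(V_M-V)\psi\|^2\le\frac92\,\R\,\sigma_M^2,\qquad
\sigma_M^2=8\sum_{m\ \mathrm{odd},\ m>M}\frac{2^{-m}}{m^2},
\end{equation}
for every normalized qubit state $\psi$. This bounds both the leakage and the infidelity of the output state. As Table~\ref{tab} shows, three tones reduce the leakage of the balanced gate at least sevenfold, and four keep the error below $10^{-3}$ over the whole range.

If instead the shaper passes only the $N$ central bins ($N$ even) and blocks the rest, then
\begin{equation}\label{band}
W=\Big(1-\frac43\,2^{-N/2}\Big)U(\alpha).
\end{equation}
The fidelity is still exactly one. The success probability is 0.979 for $N=14$ and 0.9993 for $N=24$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
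\hline
Drive&Range of $\R$&Leakage, balanced gate&Leakage, whole range\\
\hline
Sinewave~\cite{source}&0 to 0.478&$2.4\times10^{-2}$&$\le2.4\times10^{-2}$\\
Harmonics 1, 3, 5&0 to $\approx8/9$&$\le3.4\times10^{-3}$&$\le6.1\times10^{-3}$\\
Harmonics 1, 3, 5, 7&0 to $\approx8/9$&$\le5.3\times10^{-4}$&$\le9.3\times10^{-4}$\\
Harmonics 1, 3, 5, 7, 9&0 to $\approx8/9$&$\le8.9\times10^{-5}$&$\le1.6\times10^{-4}$\\
Eq.~(\ref{design})&0 to $8/9$&0&0\\
\hline
\end{tabular}
\caption{\textbf{Beamsplitters tuned by the shaper alone.} The three middle rows evaluate Eq.~(\ref{rf}). All rows assume an unrestricted passband.}
\label{tab}
\end{table}

Two converse results show how little room remains for improvement. The first concerns bandwidth. \emph{For any drives, any shaper that passes only $N$ consecutive bins, and any target with $0<\R<1$,}
\begin{equation}\label{lower}
1-\sqrt{\F\Ps}\ \ge\ c(\R)\,\rho^N,\qquad \rho\equiv\frac{\sqrt\R}{1+\sqrt\T},
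\end{equation}
with an explicit constant $c(\R)>0$. At $\R=8/9$ the right side is $\frac1{28}2^{-N/2}$, while Eq.~(\ref{band}) achieves $\frac43 2^{-N/2}$. The exponent is thus optimal there, and no three-element design can save more than ten bins at equal error. The same argument shows that \emph{no gate with $\R>0$ is exact if either drive has finitely many harmonics}.

The second concerns tunability. \emph{Suppose that fixed drives realize two exact gates that are not proportional and not both diagonal, and that the difference between the two shaper phase patterns has finitely many steps. Then the drives are those of Eq.~(\ref{design}), up to RF delays, constant phases and a frequency shift that the second EOM undoes.} In particular, $8/9$ is the largest reflectivity available to any processor of this kind.

Higher reflectivities become exact if the drive may depend on the gate. Driving both EOMs with
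\begin{equation}\label{log}
\varphi_1=\varphi_2=\kappa\ln\big|2\sin(\theta/2)\big|
\end{equation}
gives, for a shaper pattern specified in Methods, an exact gate with $\R=\kappa^2/(1+\kappa^2)$. Full reflection is never exact. Input and output phases can be set freely with RF delays~\cite{Lu2020}, so \emph{a qubit gate has an exact three-element realization if and only if $\R<1$}. The drive in Eq.~(\ref{log}) is singular once per period, and serves to settle this question rather than as a practical waveform.

We have performed no experiment, and we claim no new measured visibility. The design leaves untouched the accidental coincidences that limited ref.~\cite{source}, as well as the insertion loss of the components. It also needs more bandwidth than a sinewave does. The seventh harmonic would lie at 175~GHz for 25-GHz bins, but at 21~GHz for the 3-GHz bins now resolved on chip~\cite{Su}, although that shaper would need more than its present six channels. We leave open whether patterns with infinitely many steps allow exact tuning beyond $8/9$. Within the standard model, however, tunability, parallel operation and unit success probability are available together in the shortest processor that can have them.

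\section*{METHODS}

\textbf{Model details.}
We represent a field by its envelope $\psi=\sum_n\psi_nz^n$ with $z=e^{i\theta}$. Then $\|\psi\|^2=\sum_n|\psi_n|^2=\langle|\psi|^2\rangle$, where the brackets average over one period. The first EOM multiplies by $f=e^{i\varphi_1}=\sum_kf_kz^k$. The second multiplies by $g^*$, where $g=e^{-i\varphi_2}=\sum_kg_kz^k$. We allow any measurable drives and any $|D_k|\le1$, and we do not truncate the set of bins. The processor is
\[
V_{mn}=\sum_kg^*_{k-m}D_kf_{k-n}.
\]
Define the row vectors $x_k=(f_k,f_{k-1})$ and $y_k=(g_k,g_{k-1})$. A qubit state $\psi=(\psi_0,\psi_1)^T$ has amplitude $x_k\psi$ in bin $k$ after the first EOM. Since $|f|=|g|=1$,
\begin{equation}\label{frame}
W=\sum_kD_k\,y_k^\dagger x_k,\qquad \sum_kx_k^\dagger x_k=\sum_ky_k^\dagger y_k=I .
\end{equation}
Expanding the squares gives, for any unitary $U$,
\[
\sum_k\|D_kx_k-y_kU\|^2+\sum_k(1-|D_k|^2)\|x_k\|^2=4-2\,\mathrm{Re}\Tr U^\dagger W .
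\]
If $W=U$, both sums vanish. Thus $|D_k|=1$ wherever $x_k\ne0$, and
\begin{equation}\label{crit}
D_kx_k=y_kU\quad\text{for all }k .
\end{equation}
Conversely, inserting Eq.~(\ref{crit}) into Eq.~(\ref{frame}) gives $W=U$. Equation~(\ref{crit}) therefore characterizes exact gates, once a global phase is absorbed into $U$. Because $V$ and $V^\dagger$ cannot increase norms, a unitary block $W$ is decoupled from all other bins in both directions.

We also use an observation from ref.~\cite{Lu2020}. Let $Z_\tau$ multiply bin $k$ by $e^{ik\tau}$. Conjugating an EOM by $Z_\tau$ only shifts its drive in time, so $Z_{\tau'}VZ_\tau$ is again a three-element processor. Its block is $\mathrm{diag}(1,e^{i\tau'})\,W\,\mathrm{diag}(1,e^{i\tau})$. Together with a constant shaper phase, this connects any two $2\times2$ unitaries of equal reflectivity.

\medskip
\textbf{Tunable beamsplitter.}
Set $a=1/\sqrt2$. For the drive in Eq.~(\ref{design}) we have $g=f$ and
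\begin{equation}\label{rational}
f=\frac{1+2\sqrt2\,i\sin\theta}{1-2\sqrt2\,i\sin\theta}
=\frac{(1+az)(1-a/z)}{(1-az)(1+a/z)}
=-1+\frac23\left[\frac1{1-az}-\frac{a/z}{1+a/z}\right].
\end{equation}
Expanding the two geometric series yields
\begin{equation}\label{coef}
f_0=-\tfrac13,\qquad f_k=\tfrac23a^k,\qquad f_{-k}=\tfrac23(-a)^k\qquad(k\ge1).
\end{equation}
The ratio $f_k/f_{k-1}$ equals $a$ for $k\ge2$ and $-1/a$ for $k\le-1$. The two remaining ratios take the same two values, because $2a^2=1$:
\[
\frac{f_0}{f_{-1}}=\frac1{2a}=a,\qquad \frac{f_1}{f_0}=-2a=-\frac1a .
\]
Hence $x_k$ is proportional to $u^T$ for $k\in S$ and to $v^T$ for $k\notin S$, where
\[
u=\tfrac1{\sqrt3}(1,\sqrt2)^T,\qquad v=\tfrac1{\sqrt3}(\sqrt2,-1)^T
\]
are orthonormal. The matrix in Eq.~(\ref{gate}) is $U(\alpha)=e^{i\alpha}uu^T+vv^T$. It follows that $y_kU(\alpha)=x_kU(\alpha)=D_kx_k$ for every $k$. This is Eq.~(\ref{crit}), and Eq.~(\ref{gate}) is proved.

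As a direct check, Eq.~(\ref{coef}) gives
\[
\sum_{k\in S}f_k^2=\tfrac13,\qquad\sum_{k\in S}f_{k-1}^2=\tfrac23,\qquad\sum_{k\in S}f_kf_{k-1}=\tfrac{\sqrt2}3,
\]
which are the entries of $uu^T$.

\medskip
\textbf{Two-photon interference.}
For one photon in each input bin, the amplitude for one photon in each output bin is
\[
W_{00}W_{11}+W_{01}W_{10}=\frac{(2+e^{i\alpha})(1+2e^{i\alpha})+2(e^{i\alpha}-1)^2}{9}=e^{i\alpha}\,\frac{1+8\cos\alpha}{9}.
\]
The mean photon number in bin $m$ is $|V_{m0}|^2+|V_{m1}|^2$. By unitarity of $W$, it is one for $m=0,1$ and zero otherwise. This proves Eq.~(\ref{hom}).

\medskip
\textbf{Parallel gates.}
The drive $\varphi(Q\theta)$ multiplies the field by $f(z^Q)$, which couples only bins that are congruent modulo $Q$. Label the bins of class $q$ as $q+Qk$. Set $D_{q+Qk}=e^{i\alpha_q}$ for $k\in S$, and $D_{q+Qk}=1$ otherwise. Each class is then a separate copy of Eq.~(\ref{design}), so bins $q$ and $q+Q$ undergo $U(\alpha_q)$ exactly.

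Now let two qubits share the state $(|01\rangle+|10\rangle)/\sqrt2$. If both undergo $U(\alpha)$, the outcomes $01$ and $10$ each have amplitude $(W_{00}W_{11}+W_{01}W_{10})/\sqrt2$. At $\alpha_*$ these vanish, and the outcomes $00$ and $11$ each have probability $2\R\T=\frac12$. If one qubit is set to $\alpha_*$ and the other to 0, all four outcomes have probability $\frac14$.

For the adjacent-bin layout we need the weight in the sideband tails. Equation~(\ref{coef}) gives $\|x_k\|^2=\frac432^{-k}$ for $k\ge2$ and $\|x_k\|^2=\frac232^{-|k|}$ for $k\le-1$. For every integer $B\ge1$, therefore,
\begin{equation}\label{tail}
\sum_{k>B}x_k^\dagger x_k=\tfrac43\,2^{-B}\,uu^T,\qquad
\sum_{k\le-B}x_k^\dagger x_k=\tfrac43\,2^{-B}\,vv^T .
\end{equation}
Every normalized qubit state thus has weight exactly $\frac432^{-B}$ outside the window $1-B\le k\le B$.

Place qubit $q$ on bins $qL$ and $qL+1$, with $L\ge2$, and program
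\[
D_k=\exp\Big[i\sum_q\alpha_q\,\chi_S(k-qL)\Big],
\]
where $\chi_S$ is the indicator function of $S$. Consider the window with $B=L-1$ around qubit $q$. Inside it, this pattern equals the single-qubit pattern times a constant phase $e^{i\beta_q}$. Outside it, the two differ by at most 2 in modulus. Hence
\[
\|V\psi-e^{i\beta_q}U(\alpha_q)\psi\|^2\le4\cdot\tfrac43\,2^{-(L-1)}=\tfrac{32}3\,2^{-L}.
\]
With one photon per qubit, the phases $\beta_q$ contribute only a global phase.

\medskip
\textbf{Finite resources.}
Blocking all bins outside $1-B\le k\le B$ removes the two sums of Eq.~(\ref{tail}) from Eq.~(\ref{frame}), with weights $e^{i\alpha}$ and 1, respectively. This gives Eq.~(\ref{band}) with $N=2B$.

The logarithm of the product form in Eq.~(\ref{rational}) is $i\varphi=2\sum_{m\ \mathrm{odd}}a^m(z^m-z^{-m})/m$, which is Eq.~(\ref{series}). Let $\delta(\theta)$ be the truncated drive minus $\varphi$. Then $\langle\delta^2\rangle=\sigma_M^2$ and $V_M=e^{-i\delta}Ve^{i\delta}$.

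Since $\delta$ has only odd harmonics, $\delta^2$ has only even ones. For a normalized qubit state, $|\psi(\theta)|^2$ equals one plus a first harmonic. Consequently
\[
\|(e^{i\delta}-1)\psi\|^2\le\langle\delta^2|\psi|^2\rangle=\sigma_M^2 .
\]
Write $V=e^{i\alpha/2}(\cos\frac\alpha2+iJ\sin\frac\alpha2)$, where $J$ is minus the processor at $\alpha=\pi$. By Eq.~(\ref{gate}), $J$ is a unitary that maps qubit states to qubit states. Therefore
\[
\|(V_M-V)\psi\|=\big|\sin\tfrac\alpha2\big|\;\big\|J(e^{i\delta}-1)\psi-(e^{i\delta}-1)J\psi\big\|\le2\big|\sin\tfrac\alpha2\big|\,\sigma_M .
\]
Squaring and using $\sin^2\frac\alpha2=\frac98\R$ gives Eq.~(\ref{rf}). The component of $V_M\psi$ orthogonal to $V\psi$ has norm at most $\|(V_M-V)\psi\|$, so the same bound holds for the leakage and for the state infidelity.

\medskip
\textbf{Sideband decay.}
Consider any drives and any target $U$ with $\R>0$. Define
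\[
s_k=|f_k|+|g_k|,\qquad \zeta_k=\min_{|\eta|=1}\|\eta x_k-y_kU\| .
\]
For the minimizing phase $\eta$, both $\eta x_k-y_kU$ and $\eta x_kU^\dagger-y_k$ have norm $\zeta_k$. Their second components give
\[
\sqrt\R\,|g_k|\le|f_{k-1}|+\sqrt\T\,|g_{k-1}|+\zeta_k,\qquad
\sqrt\R\,|f_k|\le|g_{k-1}|+\sqrt\T\,|f_{k-1}|+\zeta_k .
\]
Their first components give the same inequalities with the subscripts of $f$ and $g$ exchanged between $k$ and $k-1$. Adding each pair, we obtain
\begin{equation}\label{growth}
s_k\le\frac{s_{k-1}}\rho+\frac{2\zeta_k}{\sqrt\R},\qquad
s_{k-1}\le\frac{s_k}\rho+\frac{2\zeta_k}{\sqrt\R}.
\end{equation}

Suppose first that the gate is exact. Equation~(\ref{crit}) gives $\zeta_k=0$ and $\|x_k\|=\|y_k\|$. The latter says that $|f_k|^2-|g_k|^2$ alternates in sign at constant magnitude. Since it tends to zero, $|f_k|=|g_k|$ for all $k$. Equation~(\ref{growth}) then implies
\begin{equation}\label{decay}
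|f_k|=|g_k|\ge\rho^{|k-j|}|f_j|\quad\text{for all }j,k .
\end{equation}
In particular, no $f_k$ vanishes.

A drive with finitely many harmonics makes $f$ or $g$ holomorphic for all $z\ne0$. Its coefficients then decay faster than every exponential, which contradicts Eq.~(\ref{decay}). If $\R=1$, then $\rho=1$ and $|f_k|$ is constant, which contradicts $\sum_k|f_k|^2=1$. This proves both impossibility statements.

Now let $0<\R<1$ and $\epsilon=1-\sqrt{\F\Ps}=1-\frac12|\Tr U^\dagger W|$. Shift the index $k$ so that the shaper passes bins $1,\dots,N$. We have
\[
\zeta_k^2=\|x_k\|^2+\|y_k\|^2-2|x_kU^\dagger y_k^\dagger|,\qquad
|\Tr U^\dagger W|\le\sum_{k=1}^N|x_kU^\dagger y_k^\dagger| ,
\]
and therefore
\begin{equation}\label{budget}
\sum_{k=1}^N\zeta_k^2+\sum_{k\le0\ \mathrm{or}\ k>N}\big(\|x_k\|^2+\|y_k\|^2\big)\le4\epsilon .
\end{equation}
Put $n=\lfloor N/2\rfloor$ and define
\[
E_-=\tfrac12s_0^2+\sum_{k=1}^n\zeta_k^2,\qquad E_+=\tfrac12s_N^2+\sum_{k=n+1}^N\zeta_k^2 .
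\]
Equation~(\ref{budget}) gives $E_-+E_+\le4\epsilon$. For $1\le j\le n$, we iterate the first inequality of Eq.~(\ref{growth}) and apply the Cauchy--Schwarz inequality:
\[
s_j^2\le\rho^{-2j}\Big(s_0+\frac2{\sqrt\R}\sum_{k=1}^j\rho^k\zeta_k\Big)^2\le A\,\rho^{-2j}E_-,\qquad
A\equiv2+\frac{4\rho^2}{\R(1-\rho^2)} .
\]
The second inequality likewise gives $s_j^2\le A\rho^{-2(N-j)}E_+$ for $n<j<N$. The indices $j\le0$ and $j\ge N$ contribute at most $4\epsilon$ to $\sum_j(|f_j|^2+|g_j|^2)=2$, again by Eq.~(\ref{budget}). Summing the geometric series,
\[
2\le4\epsilon+\frac{A\rho^{-N}}{1-\rho^2}(E_-+E_+)\le4\epsilon\,\rho^{-N}\Big(1+\frac A{1-\rho^2}\Big).
\]
This is Eq.~(\ref{lower}), with $1/c(\R)=2+2A/(1-\rho^2)$.

At $\R=8/9$ we have $\rho^2=\frac12$, $A=\frac{13}2$ and $c=\frac1{28}$. Comparison with Eq.~(\ref{band}) limits the saving at equal error to $2\log_2(112/3)<11$ bins.

\medskip
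\textbf{Uniqueness of the drive.}
Let the patterns $D$ and $D'$ give exact gates $U$ and $U'$ with the same drives. Assume that $U^\dagger U'$ is not a multiple of the identity and that one of the gates has $\R>0$. By Eq.~(\ref{decay}), all $f_k$ and $g_k$ are nonzero. Equation~(\ref{crit}) gives
\begin{equation}\label{eig}
x_kU^\dagger U'=\frac{D'_k}{D_k}\,x_k,\qquad y_kU'U^\dagger=\frac{D'_k}{D_k}\,y_k .
\end{equation}
Each $x_k$ thus lies along one of two orthogonal eigenvectors, and both occur by Eq.~(\ref{frame}). The ratios $r_k=f_k/f_{k-1}$ therefore take two values, $r$ and $-1/r^*$, and they change value exactly where $D'_k/D_k$ has a step. An RF delay multiplies all ratios by a common phase, so we may take the two values to be $b$ and $-1/b$ with $0<b\le1$. Square summability excludes $b=1$.

Suppose there are finitely many steps. Square summability forces $r_k=b$ for large positive $k$ and $r_k=-1/b$ for large negative $k$, so the number of steps is odd. The function $p=(1-bz)(1+b/z)f$ has coefficients
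\[
p_k=f_k\Big(1-b^2-\frac b{r_k}+b\,r_{k+1}\Big)=
\begin{cases}
0&r_k=r_{k+1},\\
(1+b^2)f_k&r_k=-1/b,\ r_{k+1}=b,\\
-(1+b^2)f_k&r_k=b,\ r_{k+1}=-1/b .
\end{cases}
\]
Hence $p$ is a Laurent polynomial with one nonzero term for each step. Because $|f|=1$,
\begin{equation}\label{modp}
|p|^2=(1-b^2)^2+4b^2\sin^2\theta .
\end{equation}
The highest harmonic of $|p|^2$ equals the distance between the extreme exponents of $p$, so this distance is 2. Since the number of steps is odd, there are exactly three, and they are consecutive.

After an integer frequency shift, the nonzero terms are $p_{-1}$, $p_0$ and $p_1$. Then $f_0=bf_{-1}$ and $f_1=-f_{-1}$, and
\[
p=-(1+b^2)f_{-1}\,(b+2i\sin\theta).
\]
Thus $|p|^2\propto b^2+4\sin^2\theta$. This agrees with Eq.~(\ref{modp}) only if $b^4=(1-b^2)^2$, that is, $b=1/\sqrt2$. So $f$ equals Eq.~(\ref{rational}) up to a constant phase.

The second relation in Eq.~(\ref{eig}) gives the same conclusion for $g$. Its steps are in the same places, so its frequency shift is the same. Finally, these sidebands fall by a factor $1/\sqrt2$ per bin. Equation~(\ref{decay}) then requires $\rho\le1/\sqrt2$, which is $\R\le8/9$.

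\medskip
\textbf{Remaining gates.}
For Eq.~(\ref{log}) with real $\kappa\ne0$, we have $f=|2\sin(\theta/2)|^{i\kappa}$ and $g=f^*$. This $f$ is a Fisher--Hartwig symbol~\cite{FH}, whose coefficients obey a classical two-term recurrence that we rederive here. The function $h=(z-1)f$ is absolutely continuous on $[0,2\pi]$ and vanishes at both ends. Its derivative is
\[
\frac{dh}{d\theta}=izf-\frac\kappa2(z+1)f .
\]
Comparing the coefficients of $z^k$, with $h_k=f_{k-1}-f_k$, gives
\[
\Big(k+\frac{i\kappa}2\Big)f_k=\Big(k-1-\frac{i\kappa}2\Big)f_{k-1}.
\]
Neither prefactor ever vanishes, so all $f_k$ are nonzero. With $\gamma_k=f_{k-1}/(k+i\kappa/2)$ and $w=(1+i\kappa)/2$, the recurrence reads
\[
x_k=\gamma_k\big[(k-\tfrac12)(1,1)-w\,(1,-1)\big].
\]
Since $f$ is even in $\theta$, we have $g_k=f_k^*$, and $y_k$ is the complex conjugate of $x_k$. Choose
\[
D_k=\frac{\gamma_k^*}{\gamma_k},\qquad
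U=\frac1{1-i\kappa}\begin{pmatrix}1&-i\kappa\\-i\kappa&1\end{pmatrix}.
\]
Up to a global phase, this pattern is fixed by $\gamma_{k+1}/\gamma_k=(k-1-i\kappa/2)/(k+1+i\kappa/2)$. The unitary $U$ leaves $(1,1)$ unchanged and multiplies $(1,-1)$ by $w/w^*$. Hence $y_kU=D_kx_k$ for every $k$, and the gate is exact with $\R=\kappa^2/(1+\kappa^2)$.

This covers all $0<\R<1$, and $\R=0$ needs only the shaper. RF delays supply every gate of a given reflectivity, and $\R=1$ was excluded above. The classification is complete.

\end{document}
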